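\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
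\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Ritter--Weiss Modules in Arbitrary Abelian Towers]{The Equivariant Main Conjecture for Ritter--Weiss Modules in Arbitrary Abelian Towers and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real number field. For $p$ odd, Gambheera and Popescu proved that the minus Ritter--Weiss module $\nabla$ of the cyclotomic $\Z_p$--tower over a finite abelian CM extension of $F$ has a square free resolution whose determinant is an equivariant $p$--adic $L$--function $\Theta$. For every prime $p$ and every local factor $R$ of the Iwasawa algebra,  we determine exactly which abelian CM extensions of $F$, of any degree and with any ramification, have this property. The rings $R$ need not be Noetherian. Our main result is that a stronger statement holds in all sufficiently large such towers: $\nabla$ has no $p$--torsion, its annihilator is $\Theta R$, and it is pseudo--isomorphic to $R/\Theta R$. For this, $p$ must be odd and $R$ must not belong to a power of the Teichm\"uller character; neither restriction can be removed. As applications to cyclotomic towers, we obtain a converse to the Brumer--Stark annihilation statement and an equidistribution theorem for presentation matrices in families of tame twists.
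\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real number field $F$ and a prime $p$. We write $S_\infty$ and $S_p$ for the sets of archimedean and $p$--adic places of $F$, and $F_\infty$ for its cyclotomic $\Z_p$--extension. A finite abelian CM extension $H/F$ and two suitable finite sets of places $S$ and $T$ give rise to the Ritter--Weiss module $\nabla_S^T(H)$ of \cite{RW,DK}, an extension of the degree zero divisors above $S$ by the ray class group $Cl_S^T(H)$. Its analytic counterpart is the Stickelberger element $\Theta_S^T(H/F)$, whose value at a character $\psi$ is $L_{S,T}(\psi^{-1},0)$.

Gambheera and Popescu \cite[Theorem 1.1]{GP} studied the limits of these objects along $H_\infty=HF_\infty$, assuming
\begin{equation}\label{GPhyp}
p>2,\qquad S_\infty\cup S_p\subseteq S,\qquad S_{ram}(H_\infty/F)\subseteq S\cup T,\qquad T\not\subseteq S_{ram}(H_\infty/F).
\end{equation}
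They showed that $\nabla_S^T(H_\infty)_p^-$ is the cokernel of an injective square matrix over $\Z_p[[\Gal(H_\infty/F)]]^-$, and that its Fitting ideal is generated by $\Theta_S^T(H_\infty/F)$. We improve this theorem in two ways. We find all the abelian towers in which it holds, and we strengthen its conclusion in the large ones.

Let $p$ be arbitrary and let $\cH/F$ be any abelian CM extension, finite or not, with Galois group $\cG$ and complex conjugation $j$. Let $S$ and $T$ be disjoint sets of places, with $S$ finite and $T$ possibly infinite, such that
\begin{equation}\label{hyp}
S_\infty\subseteq S,\qquad S_{ram}(\cH/F)\subseteq S\cup T,\qquad T\cap S_p=\emptyset,\qquad T\neq\emptyset .
\end{equation}
Write $\cG=\cG'\times\Pi$, where $\Pi$ is the pro--$p$ Sylow subgroup. The ring $\Z_p[[\cG]]/(1+j)$ is a product of local rings, one for each conjugacy class over $\Q_p$ of continuous characters $\chi$ of $\cG'$ (odd ones, if $p>2$). We fix $\chi$, call the corresponding factor $R$, and denote $\chi$--components by a superscript. In \S3 we define by projective limits a compact $R$--module and an element of $R$,
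\[
\nabla=\nabla_S^T(\cH)^\chi,\qquad \Theta=\Theta_S^T(\cH/F)^\chi .
\]
For $\cH=H_\infty$ these are the $\chi$--components of the objects of \cite{GP}, the second up to an explicit unit. Let $D_v\subseteq G_F$ be a decomposition group at $v$, let $\cG_v$ be its image in $\cG$, and let $\omega$ be the Teichm\"uller character (trivial if $p=2$). Put
\[
S^\chi=\{v\in S\mid \chi(D_v)=1,\ j\notin\cG_v\},\qquad T^\chi=\{v\in T\mid \chi=\omega\text{ on }D_v\}.
\]

\begin{theorem}\label{A}
Assume \eqref{hyp}.
\begin{enumerate}
\item The $R$--module $\nabla$ is finitely generated if and only if $T^\chi$ is finite. If $T^\chi$ is infinite, then $\Theta=0$.
\item If $T^\chi$ is finite, there is an exact sequence $R^k\xrightarrow{A}R^k\to\nabla\to0$ with $k\geq1$ and $\det A=\Theta$. In particular, $\Fitt_R(\nabla)=\Theta R$.
\item Such a matrix $A$ is injective if and only if $\cG_v\cap\Pi$ is infinite for every $v\in S^\chi$. This is always the case when $F_\infty\subseteq\cH$.
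\end{enumerate}
\end{theorem}

For a set $P$ of primes, let $F_P$ be the maximal abelian pro--$p$ extension of $F$ unramified outside $P$.

\begin{definition}\label{large}
The extension $\cH/F$ is \emph{$\chi$--large} if $\cH\supseteq F_\infty F_P$ for a set $P$ with the following property. There are an element $g\in G_F$ which fixes $\mu_{p^\infty}$ and has $\chi(g)\neq1$, and a finite abelian extension $E/F$, such that $P$ contains all but finitely many of the primes whose Frobenius in $E/F$ is $g|_E$.
\end{definition}

An element $g$ of this kind exists exactly when $\chi$ is not a power of $\omega$. In that case, every situation covered by \cite{GP} is a specialization of a $\chi$--large one. Indeed, given $(H,S,T)$ as in \eqref{GPhyp}, put
\begin{equation}\label{example}
P=\{v\notin S\cup T\mid \chi\neq\omega\text{ on }D_v\},\qquad \cH=H_\infty F_P,
\end{equation}
and replace $T$ by $T\cup P$. This does not change $T^\chi$. Note that if $H\cap F(\mu_p)$ is totally real, as it is for almost all $p$, then no odd character of $H/F$ is a power of $\omega$. Here is our main result.

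\begin{theorem}\label{B}
Assume \eqref{hyp}. Suppose that $p>2$, that $T^\chi$ is finite and that $\cH/F$ is $\chi$--large. Then there is an element $\Delta\in R$ for which the following hold.
\begin{enumerate}
\item The sequence $p,\Theta,\Delta$ is regular in $R$, and $\nabla$ has no $p$--torsion.
\item There are injections $R/\Theta R\to\nabla$ and $\nabla\to R/\Theta R$ whose cokernels are killed by the regular sequence $\Theta,\Delta$.
\item $\Ann_R(\nabla)=\Fitt_R(\nabla)=\Theta R$.
\item If $S^\chi=T^\chi=\emptyset$ and $\nabla\ne0$, then $\Theta$ is irreducible, and the minimal number of generators of $\nabla$ is the largest $k$ with $\Theta\in\fm^k$. Here $\fm$ is the maximal ideal of $R$.
\end{enumerate}
\end{theorem}

Part (1) is the analogue for these towers of Iwasawa's conjecture $\mu=0$. Part (2) says that $\Theta$ determines $\nabla$ up to pseudo--isomorphism, in the spirit of the Iwasawa--Leopoldt cyclicity conjecture \cite[Ch.~6]{La}. Part (3) is false in general for $H_\infty$ itself, and the restrictions on $p$ and $\chi$ are both needed. (See Remark \ref{sharp}.)

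Our applications concern the cyclotomic modules of \cite{GP}. Let $(H,S,T)$ satisfy \eqref{GPhyp}, let $\chi$ not be a power of $\omega$, and take $P$ and $\cH$ as in \eqref{example}. Write $R_0=\Z_p[[\Gal(H_\infty/F)]]^\chi$. The first application characterizes the $p$--adic $L$--function by its annihilation property.

\begin{corollary}\label{C}
An element of $R_0$ is a multiple of $\Theta_S^T(H_\infty/F)^\chi$ if and only if, for every finite subextension $K/F$ of $F_P/F$, it lifts to an annihilator of $\nabla_S^{T\cup P}(KH_\infty)^\chi$.
\end{corollary}

The second shows that, in families, the presentation matrices are as random as descent allows. Let $C$ be a finite abelian $p$--group and $I_C$ the augmentation ideal of $R_0[C]$. For a finite set $Q\subset P$, let $\cX_Q(C)$ be the finite group of homomorphisms $G_F\to C$ unramified outside $Q$. Each $\psi\in\cX_Q(C)$ induces a ring morphism $\psi:R\to R_0[C]$, given by $\sigma\mapsto\sigma|_{H_\infty}\cdot\psi(\sigma)$.

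\begin{theorem}\label{D}
In this situation, assume that $S^\chi=T^\chi=\emptyset$. Then $\nabla$ has a presentation matrix $A\in M_k(R)$, with image $A_0\in M_k(R_0)$, such that for every $C$ the matrices $\psi(A)$, $\psi\in\cX_Q(C)$, become equidistributed for the Haar measure on $A_0+M_k(I_C)$ as $Q$ increases to $P$.
\end{theorem}

For a proportion of $\psi$ tending to $1$, the cokernel of $\psi(A)$ is the Ritter--Weiss module of the cyclotomic tower $H_\infty F_\psi$, where $F_\psi$ is the field cut out by $\psi$. When $p\nmid[H:F]$, we deduce that almost all the twisted $p$--adic $L$--functions have only simple zeros (Corollary \ref{simple}).

Some questions are left open. Theorem \ref{B} does not imply $\mu=0$ for $H_\infty$. Theorem \ref{D} counts characters by their ramification sets, not by conductor. Finally, when $\cG'$ is infinite we do not bound the integer $k$ of Theorem \ref{A} independently of $\chi$. That would require control of $p$--class groups in cyclotomic $\Z_\ell$--towers for $\ell\neq p$, of the kind obtained by Washington \cite{Wa} for abelian extensions of $\Q$.

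\medskip
{\bf Motivation and earlier work.} The model for \cite{GP} was the theorem of Bley and Popescu \cite{BP} over the non--Noetherian Iwasawa algebras of Drinfeld modular towers. (See also \cite{PY}.) Over a number field, a non--Noetherian local Iwasawa algebra requires infinitely many ramified primes, and this is what leads to infinite sets $T$.

Our only input on $L$--values is the theorem of Dasgupta, Kakde and Silliman \cite{DKS}, which builds on \cite{DK,DKSW,BBDS}. Theorem \ref{A} is deduced from it by a local computation and a limit argument. For finite and cyclotomic extensions it is essentially known: see those papers and \cite{JN,GP,Ga,Ku2}. Measures on infinitely ramified abelian $p$--extensions were used by Kriz and Nordentoft \cite{KN} to prove non--vanishing of twisted $L$--values. The recent preprint \cite{Hor} constructs a horizontal Iwasawa module starting from the Dasgupta--Kakde theorem. We have not compared its statements with ours in detail, and there may be some overlap. Part (4) of Theorem \ref{B} is related to Kurihara's determination of the structure of class groups from Stickelberger elements of auxiliary fields \cite{Ku1}.

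The main step towards Theorems \ref{B} and \ref{D} is Proposition \ref{key}, which shows that the derivatives of $A$ in tame directions can be prescribed almost at will. Its proof describes cup products by Frobenius elements in Heisenberg extensions, an idea which goes back to R\'edei (compare \cite{MS}). Auxiliary primes $\fq$ with $N\fq\equiv1 \pmod{p^n}$ were used in this subject by Wiles \cite{Wi} and Greither \cite{Gr}, and patching along an ultrafilter is due to Scholze \cite{Sc}. The use of pairs of auxiliary primes, and of higher differences to prove equidistribution, follows ideas of Smith \cite{Sm}. The random matrix model for Iwasawa modules was proposed in \cite{EJV}.

\medskip
Section 2 contains the commutative algebra we need. In Section 3 we define $\nabla$ and $\Theta$, and in Section 4 we prove Theorem \ref{A}. Section 5 proves Theorem \ref{B}, and Section 6 gives the applications. The determinant computation at finite level is in the Appendix.

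\section{Algebraic Preliminaries}

We call $x_1,\dots,x_r$ \emph{regular} on a module $M$ if each $x_i$ acts injectively on $M/(x_1,\dots,x_{i-1})M$. The last quotient is allowed to vanish. Matrices act on column vectors, and $\adj A$ is the adjugate of $A$.

\subsection{Regular sequences and limits of characters}\label{limits}
Let $\cO$ be the ring of integers of a finite unramified extension of $\Q_p$, with residue field $\F$. Let $\Pi$ be any abelian pro--$p$ group and $R=\cO[[\Pi]]$. Let $\cB$ be a power series ring over $\F$ in finitely many variables, with maximal ideal $\fn$.

Fix a non--principal ultrafilter on the positive integers. Since each $\cB/\fn^m$ is finite, a sequence of elements $b_n\in\cB/\fn^n$ has a limit in $\cB$ along the ultrafilter. Hence any sequence of continuous $\cO$--algebra morphisms $\Phi_n:R\to\cB/\fn^n$ has a pointwise limit $\Phi:R\to\cB$. This is a local ring morphism, usually not continuous.

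\begin{lemma}\label{regular}
Let $x,y\in R$. Suppose that $\Phi(x)\neq0$ and that $\Phi(x)$ and $\Phi(y)$ have no common prime factor. Then the sequences $(p,x,y)$, $(x,p)$ and $(x,y)$ are regular on $R$.
\end{lemma}

\begin{proof}
Let $C$ be a finite quotient of $\Pi$. The morphisms $R\to(\cB/\fn^n)[C]$ given on $\Pi$ by $\sigma\mapsto\Phi_n(\sigma)\bar\sigma$ have a limit $\widetilde\Phi:R\to\cB[C]$. Modulo the augmentation ideal it is $\Phi$, and modulo $\fn$ it is the projection $R\to\F[C]$. The augmentation ideal is nilpotent, and the quotients of its successive powers are free $\cB$--modules. As $\Phi(x),\Phi(y)$ is regular on $\cB$, the sequence $\widetilde\Phi(x),\widetilde\Phi(y)$ is regular on $\cB[C]$.

If $xz\in pR$, then $\widetilde\Phi(z)=0$, so $z$ vanishes in $\F[C]$. If $yz\in(p,x)$, then $\widetilde\Phi(z)$ is a multiple of $\widetilde\Phi(x)$, so $z$ is a multiple of $x$ in $\F[C]$. Since $C$ is arbitrary and the ideals $pR$ and $(p,x)$ are closed, $(p,x,y)$ is regular.

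If $pz=xz'$, then $z'\in pR$ and so $z\in xR$. Thus $R$ and $R/xR$ have no $p$--torsion. Both are $p$--adically separated, and on such a module an endomorphism which is injective modulo $p$ is injective. This gives the other two claims.
\end{proof}

\subsection{Quadratically presented modules}

\begin{lemma}\label{cyclic}
Let $R$ be a commutative ring, $A\in M_k(R)$, $\theta=\det A$ and $M=\coker A$. Let $u,w\in R^k$ and $\Delta=u^t(\adj A)w$. If $\theta,\Delta$ is regular on $R$, then the maps
\[
R/\theta R\to M,\quad 1\mapsto w,\qquad\qquad M\to R/\theta R,\quad x\mapsto u^t(\adj A)x
\]
are injective, their cokernels are killed by $\theta$ and $\Delta$, and $\Ann_R(M)=\theta R$.
\end{lemma}

\begin{proof}
Put $J=\adj A$. If $Jx=\theta y$, then $\theta x=\theta Ay$, so $x=Ay$. Hence $J$ embeds $M$ in $(R/\theta R)^k$, and $\Delta$ is injective on $M$. By Jacobi's identity the $2\times2$ minors of $J$ are multiples of $\theta$, so $Jwu^tJ\equiv\Delta J \pmod\theta$. Therefore both composites of the two maps are multiplication by $\Delta$. All the claims follow.
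\end{proof}

\begin{lemma}\label{deform}
Let $\cB_0$ be a power series ring over a field in finitely many variables (possibly none), and let $\cB=\cB_0[[X_1,\dots,X_m]]$. Let $A\in M_k(\cB)$ satisfy
\[
A\equiv A_0+\textstyle\sum_{i=1}^m X_iA_i\pmod{(X_1,\dots,X_m)^2},\qquad A_i\in M_k(\cB_0).
\]
Assume that for every prime $\fp\subset\cB_0$ of height at most $1$, with residue field $K$, the matrices $A_1,\dots,A_m$ span a subspace $W\otimes W'$ of $M_k(K)=K^k\otimes K^k$ with $\codim W+\codim W'\leq{\rm ht}\,\fp$. Then $\det A\neq0$, and the entries of $\adj A$ have no common prime factor.
\end{lemma}

\begin{proof}
Fix $\fp$ and work over $K[[X_1,\dots,X_m]]$. Choose bases in which $A_0={\rm diag}(1_{k-r},0_r)$. Row and column operations bring $A$ to the form ${\rm diag}(1_{k-r},A')$, where $A'$ has no constant term and its linear part is the lower right block of $\sum X_iA_i$. The corresponding blocks of the $A_i$ span $W_1\otimes W_1'$, where $W_1,W_1'\subseteq K^r$ are the projections of $W,W'$. After a further change of bases, $A'$ therefore has a block of size $\dim W_1\times\dim W_1'$ whose entries are part of a system of coordinates.

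For $\fp=0$ this block is all of $A'$, so $\det A\neq0$. For any $\fp$, if $r\geq2$ it contains a generic matrix of size $(r-1)\times r$ or $r\times(r-1)$, whose maximal minors are distinct primes. If $r\leq 1$, some $(k-1)$--minor of $A$ is a unit. So no non--unit of $K[[X_1,\dots,X_m]]$ divides all the entries of $\adj A$.

Now let $f$ be a non--unit of $\cB$. Its constant term in $\cB_0$ lies in some prime $\fp$ of height at most $1$. For this $\fp$ the image of $f$ is a non--unit, so $f$ does not divide $\adj A$.
\end{proof}

\section{The Ritter--Weiss modules}

\subsection{Definitions and main properties}\label{defs}
For each finite place $v$ we fix a Frobenius element $\sigma_v\in D_v$. Let $K/F$ be a finite abelian CM extension with group $G$, and let $S$ and $T$ be finite sets satisfying \eqref{hyp} for $K/F$. We recall the construction of \cite{RW}, as presented in \cite[Appendix A]{DK} and \cite[\S2.1]{DKS}.

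The \emph{translation module} of an extension $\mathfrak E$ of $G$ by an abelian group is the $G$--module whose morphisms to any $G$--module $M$ are the $1$--cocycles $\mathfrak E\to M$. Let $\mathsf D$ and $V_w$ be the translation modules of the relative Weil groups of $K/F$ and of $K_w/F_v$. Choose a finite \emph{auxiliary set} $S'\supseteq S$, disjoint from $T$, such that $Cl_{S'}^T(K)=1$ and the decomposition groups at $S'$ cover $G$. With $U_w^1$ the group of principal units, put
\[
\mathsf V=\prod_{v\in S'}\Ind V_w\times\prod_{v\in T}\Ind U^1_w\times\prod_{v\notin S'\cup T}\Ind\cO_w^\times,\qquad \mathsf B=\Z[G]^{S'}.
\]
The maps between Weil groups give a surjection $\mathsf V\to\mathsf D$, whose kernel we call $\mathsf V^T_{S'}$. There is a map $\mathsf V\to\mathsf B$, given at $v\in S$ by the cocycle $\sigma\mapsto\sigma-1$, and at $v\in S'\setminus S$ by the unramified cocycle with $\sigma_v\mapsto\sigma_v$. It carries $\mathsf V_{S'}^T$ into the kernel $\mathsf B_{S'}$ of the surjection $\mathsf B\to\Z[G]$ with components $1$ at $S$ and $1-\sigma_v^{-1}$ at $S'\setminus S$. By definition,
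\[
\nabla_S^T(K)=\coker(\mathsf V_{S'}^T\to\mathsf B_{S'}),\qquad \nabla_S^T(K)_p=\nabla_S^T(K)\otimes\Z_p .
\]

Under \eqref{hyp}, the module $\mathsf V_{S'}^T\otimes\Z_p$ is cohomologically trivial and torsion--free, and it is free over $\Z_p[G]$ of rank $|S'|-1$, as is $\mathsf B_{S'}\otimes\Z_p$. (See \cite[Appendix A]{DK}, \cite[\S2.2]{DKS}.) So $\nabla_S^T(K)_p$ has a square presentation matrix $A^T$. If $T\subseteq T_1$ and $S'$ is auxiliary for $T_1$, then the inclusion $\mathsf V_{S'}^{T_1}\subseteq\mathsf V_{S'}^T$ gives
\begin{equation}\label{changeT}
A^{T_1}=A^T\cdot Y,\qquad\text{where}\quad \coker Y\cong\bigoplus_{v\in T_1\setminus T}\Z_p[G]/(1-\sigma_v^{-1}Nv).
\end{equation}
The following consequence of \cite{DKS} is proved in the Appendix.

\begin{proposition}\label{finite}
For suitable bases, $\det A^T=\Theta_S^T(K/F)$ in $\Z_p[G]/(1+j)$.
\end{proposition}

For a finite $G_F$--module $M$ of $p$--power order, consider the families $(a,(m_v)_{v\in S})$ in which $a:G_F\to M$ is a continuous cocycle unramified outside $S\cup T$, and $a(\sigma)=(\sigma-1)m_v$ for $\sigma\in D_v$. Let $\cZ_S^T(M)$ be the group of these families, modulo those of the form $(dm,(m)_v)$ with $m\in M$. The next description is well known (compare \cite{DK,DKSW}).

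\begin{proposition}\label{universal}
For finite $\Z_p[G]$--modules $M$, there is a natural isomorphism $\Hom_G(\nabla_S^T(K),M)\cong\cZ_S^T(M)$.
\end{proposition}

\begin{proof}
Let $\mathsf J\subseteq\mathsf V$ be the group of id\`eles which are units outside $S$ and principal units at $T$, and put $\mathsf W=\mathsf V/\mathsf J$. The cokernel of $\mathsf V_{S'}^T\to\mathsf W$ is that of $\mathsf J\to\mathsf D$. This is the translation module of $\Gal(L/F)$, where $L$ is the class field of $Cl_S^T(K)$. Now $\mathsf B$ is obtained from $\mathsf W$ by enlarging, at each $v\in S$, the induced augmentation ideal of the decomposition group to $\Z[G]$. So the morphisms from $\coker(\mathsf V_{S'}^T\to\mathsf B)$ to $M$ are the families $(a,(m_v))$, each of which factors through $\Gal(L/F)$. This cokernel is an extension of $\Z[G]$ by $\nabla_S^T(K)$, and the morphisms which factor through $\Z[G]$ are the families $(dm,(m)_v)$.
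\end{proof}

\subsection{Transition maps and limits}
Return to the data $(\cH/F,S,T,\chi)$ of the Introduction. Consider the pairs $(K,T')$, where $K\subseteq\cH$ is a CM field, finite over $F$, through whose Galois group $\chi$ factors, and $T'\subseteq T$ is a finite set such that $(K,S,T')$ satisfies \eqref{hyp}. Let $R_K$ be the quotient of $R$ attached to $K$. By Proposition \ref{universal}, the inclusions between the groups $\cZ_S^{T'}(M)$ define surjective transition maps between the modules $\nabla_S^{T'}(K)_p$. Like those of \cite{GP}, they are induced by the maps between Weil groups. We put
\[
\nabla=\varprojlim_{(K,T')}\ \nabla_S^{T'}(K)_p\otimes R_K .
\]
Then, for every finite discrete $R$--module $M$,
\begin{equation}\label{represents}
\Hom_{R,\rm cont}(\nabla,M)=\cZ_S^T(M).
\end{equation}

The elements $\Theta_S^{T'}(K/F)$ are compatible only up to the Euler factors $u_v=1-\sigma_v^{-1}Nv\in R$. If $v\in T$ and $\chi$ is unramified at $v$, then $u_v$ is a unit exactly when $v\notin T^\chi$. We define
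\[
\Theta=\lim_{(K,T')}\ \Theta_S^{T'}(K/F)\cdot\prod_v u_v^{-1}\ \in\ R=\varprojlim R_K,
\]
where $v$ runs over the primes of $T'\setminus T^\chi$ at which $\chi$ is unramified. If $T^\chi$ is finite, the terms with $T'\supseteq T^\chi$ form a compatible system. If $T^\chi$ is infinite, then in each $R_K$ the terms acquire more and more factors from the maximal ideal, and $\Theta=0$.

\section{An Equivariant Main Conjecture in arbitrary towers}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Suppose that $T^\chi$ is infinite. Fix $K$ and let $T'$ grow. By \eqref{changeT}, the corank of $A^{T'}$ modulo the maximal ideal of $R_K$ is unbounded. So $\nabla$ is not finitely generated, and we have just seen that $\Theta=0$.

Suppose that $T^\chi$ is finite, and take $(K,T')$ with $T'\supseteq T^\chi$. Let $M$ be a finite $R_K$--module and $v\in T\setminus T'$. The restriction to inertia at $v$ of a cocycle with values in $M$ lies in $M(-1)^{D_v}$, which vanishes because $\chi\neq\omega$ on $D_v$. Hence $\cZ_S^T(M)=\cZ_S^{T'}(M)$, and so
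\begin{equation}\label{descent}
\nabla_K:=\nabla\,\widehat\otimes_R\,R_K\cong\nabla_S^{T'}(K)_p\otimes R_K .
\end{equation}
By the topological Nakayama lemma, $\nabla$ is finitely generated.

(2) Fix a surjection $R^k\to\nabla$ with $k\geq1$, and let $N_K$ be the kernel of $R_K^k\to\nabla_K$. The module $\nabla_K$ has a square presentation over the local ring $R_K$, so Schanuel's lemma shows that $N_K$ has $k$ generators. By Proposition \ref{finite} their determinant generates $\Theta R_K$. Two generators of a principal ideal of a local ring differ by a unit, so we can arrange that the determinant equals $\Theta$.

Let $\mathcal A_K$ be the set of matrices in $M_k(R)$ whose image in $M_k(R_K)$ has determinant $\Theta$ and has columns generating $N_K$. It is closed and non--empty. For $K\subseteq K_1$ the map $N_{K_1}\to N_K$ is onto, so $\mathcal A_{K_1}\subseteq\mathcal A_K$. By compactness some $A$ lies in every $\mathcal A_K$. Its image is closed and dense in $\varprojlim N_K=\ker(R^k\to\nabla)$, and $\det A=\Theta$.

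(3) A square matrix is injective if and only if its determinant is not a zero--divisor. Let $\psi$ run over the odd characters of $\cG$ of finite order which extend $\chi$. They separate the elements of $R$. The value $\psi(\Theta)$ is a non--zero multiple of $L_S(\psi^{-1},0)$. It therefore vanishes if and only if $\psi(\cG_v)=1$ for some $v\in S$, and such a $v$ lies in $S^\chi$.

Suppose that $\cG_v\cap\Pi$ is finite for some $v\in S^\chi$, and let $\nu$ be the sum of its elements. Then $\psi(\nu\Theta)=0$ for all $\psi$. Since $j\notin\cG_v$, some $\psi$ is trivial on $\cG_v$, so $\nu\neq0$ in $R$. Hence $\Theta$ is a zero--divisor.

Otherwise, each $\cG_v\cap\Pi$ with $v\in S^\chi$ is an infinite, finitely generated $\Z_p$--module, so it contains an element $\gamma_v$ of infinite order. If $x\Theta=0$, then $x\prod_{v\in S^\chi}(\gamma_v-1)$ is killed by all $\psi$, hence is zero. A bounded $p$--adic measure invariant under an infinite pro--$p$ group is zero. So $\gamma_v-1$ is injective on $\Z_p[[\cG]]$, and on its submodule $(1-j)\Z_p[[\cG]]\cong\Z_p[[\cG]]/(1+j)$. Thus $x=0$. Finally, no finite place splits completely in $F_\infty$.
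\end{proof}

\section{The main conjecture in large towers}

In this section we assume the hypotheses of Theorem \ref{B}. Then $S_p\subseteq S$ and $R=\cO[[\Pi]]$, where $\cO=\Z_p[\chi]$ has residue field $\F$. We fix $g$, $E$ and $P$ as in Definition \ref{large}, enlarging $E$ so that $\chi$ factors through $\Gal(E/F)$. Let $A\in M_k(R)$ be any square presentation matrix of $\nabla$. It is injective by Theorem \ref{A}. We put $\nabla^{tr}=\coker A^t$.

\subsection{Cohomological description of the presentation}
Let $M$ be a finite discrete $R$--module. Call a finite set of places $\Sigma$ \emph{admissible} if it contains $S$, $T^\chi$ and the places where $M$ ramifies, and if $\chi\neq\omega$ on $D_v$ for all $v\in\Sigma\setminus(S\cup T^\chi)$. Let $G_\Sigma$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$. For $U=S$ or $U=\Sigma$, let $H^i_U(M)$ be the cohomology of the complex
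\[
C^i(G_\Sigma,M)\oplus\bigoplus_{v\in U}C^{i-1}(D_v,M),\qquad d(x,(y_v))=(dx,(x|_{D_v}-dy_v)).
\]
The archimedean terms are acyclic, as $j=-1$ on $M$ and $p>2$, and we ignore them. The groups $H^i_S(M)$ do not depend on the admissible set $\Sigma$. This follows from the localization sequence, because $M(-1)$ has no cohomology over the residue field of an added place. By \eqref{represents}, $H^1_S(M)=\Hom_R(\nabla,M)$.

Suppose that $p^nM=0$, and put $M^*=\Hom(M,\mu_{p^n})$. Poitou--Tate duality \cite[Ch.~5]{Ne}, \cite[Ch.~VIII]{NSW} says that $H^i_\Sigma(M)$ is dual to $H^{3-i}(G_\Sigma,M^*)$. For $i=2$ the pairing is, up to a fixed sign,
\begin{equation}\label{PT}
\langle(x,(y_v)),b\rangle=\sum_{v\in\Sigma}\inv_v(y_v\cup b-\eta),\qquad\text{where }\eta\in C^2(G_\Sigma,\mu_{p^n}),\quad d\eta=x\cup b.
\end{equation}
Since $\chi\neq\omega$, we have $H^3_\Sigma(M)=0$. Hence $H^3_S(M)=0$, and there is an exact sequence
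\begin{equation}\label{les}
\bigoplus_{v\in\Sigma\setminus S}H^1(D_v,M)\to H^2_\Sigma(M)\to H^2_S(M)\to\bigoplus_{v\in T^\chi}H^2(D_v,M)\to0 .
\end{equation}
Let $H^2_!(M)$ be the image of the middle map. By \eqref{PT} and local duality, it is dual to
\[
\Sel(M^*)=\{b\in H^1(G_\Sigma,M^*)\mid b|_{D_v}=0\text{ for all }v\in\Sigma\setminus S\}.
\]
Suppose that we add to $\Sigma$ a prime at which $\chi$ differs from both $1$ and $\omega$. Its local cohomology with values in $M$ or $M^*$ vanishes, so $H^2_!(M)$ and $\Sel(M^*)$ do not change. Nor does their pairing, since the new term of \eqref{PT} can be computed with unramified cochains.

\begin{lemma}\label{ext}
There is a natural isomorphism $M\otimes_R\nabla^{tr}=\Ext^1_R(\nabla,M)\cong H^2_S(M)$, compatible with the connecting maps from $\Hom_R(\nabla,-)=H^1_S$.
\end{lemma}

\begin{proof}
The module $M$ embeds in a finite power of the Pontryagin dual $R^\vee$, which is a union of finite modules. Moreover $\Ext^1_R(\nabla,R^\vee)=(\ker A)^\vee=0$. So $\Ext^1_R(\nabla,-)$ is effaceable on finite discrete modules. This gives a natural injection $\Ext_R^1(\nabla,M)\to H^2_S(M)$, compatible with connecting maps. Since $A$ is square, its source has order $|H^1_S(M)|$.

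By Tate's formulas, the Euler characteristic of $M$ over $G_\Sigma$ and the product of the local ones at $S$ both equal $|M|^{-[F:\Q]}$. As $H^i_S(M)=0$ for $i\neq1,2$, we get $|H^2_S(M)|=|H^1_S(M)|$.
\end{proof}

Let $\kappa$ be the cyclotomic character. Define the finitely presented $R$--modules
\[
Y_S=\bigoplus_{v\in S^\chi}R/(\sigma-1\mid\sigma\in D_v),\qquad Y_T=\bigoplus_{v\in T^\chi}R/(\sigma-\kappa(\sigma)\mid\sigma\in D_v).
\]
The natural injection $\Hom_R(Y_S,M)=\bigoplus_{v\in S}H^0(D_v,M)\to H^1_S(M)$ comes from a surjection $\nabla\to Y_S$. By local duality and Lemma \ref{ext}, the last map of \eqref{les} is a natural surjection $M\otimes\nabla^{tr}\to M\otimes Y_T$. It comes from a surjection $\nabla^{tr}\to Y_T$. Put
\[
W=\ker(R^k\to\nabla\to Y_S),\qquad W'=\ker(R^k\to\nabla^{tr}\to Y_T).
\]
Let $\cM\subseteq M_k(R)$ be the $R$--span of the matrices $ww'^t$, for $w\in W$ and $w'\in W'$. It is finitely generated, and it is all of $M_k(R)$ if $S^\chi=T^\chi=\emptyset$.

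\subsection{Auxiliary characters}
For each $n$ fix an isomorphism of abelian groups $\iota:\mu_{p^n}\to p^{-n}\Z/\Z$.

\begin{lemma}\label{aux}
Let $\Sigma\supseteq S_\infty\cup S_p$ be finite, and let $L'/F$ be a finite Galois extension containing $E(\mu_{p^n})$. Let $h\in G_{E(\mu_{p^n})}$ and $t_v\in H^1(D_v,\Z/p^n)$, for $v\in\Sigma$, satisfy
\begin{equation}\label{recip}
\iota c(h)+\sum_{v\in\Sigma}\inv_v(t_v\cup c)=0\qquad\text{for all }c\in H^1(G_\Sigma,\mu_{p^n}).
\end{equation}
Then, outside any given finite set, there are distinct primes $\fq,\fq'\in P\setminus\Sigma$ having Frobenius elements $\sigma_\fq,\sigma_{\fq'}$ equal to $g,hg$ on $L'$, and a homomorphism $t:G_{\Sigma\cup\{\fq,\fq'\}}\to\Z/p^n$, such that $t|_{D_v}=t_v$ for $v\in\Sigma$ and
\[
\inv_\fq(t\cup c)=-\iota c(\sigma_\fq),\qquad \inv_{\fq'}(t\cup c)=\iota c(\sigma_{\fq'})
\]
for all unramified local classes $c$ with values in $\mu_{p^n}$. In particular, $t$ maps the inertia groups at $\fq$ and at $\fq'$ onto $\Z/p^n$.
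\end{lemma}

\begin{proof}
Enlarge $L'$ so that all cocycles $G_\Sigma\to\mu_{p^n}$ factor through it, and choose $\fq,\fq'$ by Chebotarev's theorem. By local duality, the two displayed conditions prescribe $t$ at $\fq$ and $\fq'$ modulo unramified classes. By Poitou--Tate duality \cite[Theorem 1.7.3]{Ru}, a global $t$ exists if the prescribed local data are orthogonal to $H^1(G_\Sigma,\mu_{p^n})$. As $c(hg)-c(g)=c(h)$, this is \eqref{recip}. The last claim holds because $\fq$ and $\fq'$ split in $F(\mu_{p^n})$, so that the two local functionals have order $p^n$.
\end{proof}

If all the $t_v$ are unramified, then $t$ factors through $\Gal(F_P/F)$, and hence through $\cG$.

\subsection{Derivatives of the presentation matrix}
A continuous homomorphism $t:\cG\to\Z/p^n$ defines a continuous $\cO$--linear derivation
\[
\partial_t:R\to R/p^nR,\qquad \partial_t(\sigma)=t(\sigma)\sigma\quad(\sigma\in\cG).
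\]

\begin{proposition}\label{key}
Let $\fb\subset R$ be an open ideal containing $p^n$, and let $B\in\cM$. Then there is a homomorphism $t:\Gal(F_P/F)\to\Z/p^n$ such that
\[
\partial_tA\equiv B\pmod{M_k(\fb)+A\,M_k(R)+M_k(R)\,A}.
\]
It can be chosen to ramify at exactly two primes, outside any given finite set, and to be surjective on both inertia groups.
\end{proposition}

\begin{proof}
\emph{Step 1: translation.} Put $M=\nabla/\fb\nabla$, and let $X\subseteq M$ be the image of $W$. Let $\alpha=(a,(m_v))\in H^1_S(M)$ correspond to the projection $\nabla\to M$. The quotient of $M_k(R)$ in the statement is $M\otimes\nabla^{tr}=H^2_S(M)$. The class $\xi$ of $B$ comes from an element of $X\otimes\nabla^{tr}$ which vanishes in $X\otimes Y_T$. So $\xi$ lies in the image of $H^2_!(X)\to H^2_!(M)$.

For any $t$, let $r\in R$ act on $M\oplus\epsilon M$ as $r+\epsilon\,\partial_tr$, where $\epsilon^2=0$. This is an extension of $M$ by itself; call its connecting map $\delta_t$. Computing with the free resolution of $\nabla$, we find that $\delta_t\alpha$ is the class of $\partial_tA$. Computing with cochains, we find
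\begin{equation}\label{bock}
\delta_t\alpha=(t\cup a,\ (-t\cup m_v)_{v\in S}).
\end{equation}
We must find $t$ with $\delta_t\alpha=\xi$.

\emph{Step 2: a family of functionals.} The character $\chi\omega^{-1}$ is non--trivial of order prime to $p$. So we can choose an admissible $\Sigma$ whose primes generate $Cl(F)/p$. Then $H^2(G_\Sigma,\mu_{p^n})$ injects into $\bigoplus_{v\in\Sigma}H^2(D_v,\mu_{p^n})$. Fix a cocycle $b$ in each class of the finite group $\Sel(M^*)$. The product $a\cup b$ is locally trivial on $\Sigma$, because $a$ is so at $S$ and $b$ is so at $\Sigma\setminus S$. Hence $a\cup b=d\phi_b$ for a cochain $\phi_b$ on $G_\Sigma$. Explicitly,
\begin{equation}\label{phi}
\phi_b(xy)=\phi_b(x)+x\phi_b(y)-(a(x),xb(y)),
\end{equation}
where $(\ ,\ )$ is the pairing $M\times M^*\to\mu_{p^n}$, written additively.

Let $L/F$ be a finite abelian extension containing $E(\mu_{p^n})$ such that $N=G_L$ acts trivially on $M$. Then $a$ and $b$ are homomorphisms on $N$. By \eqref{phi}, $\phi_b$ is a homomorphism on $[N,N]$, and
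\[
\phi_b([x,y])=(a(y),b(x))-(a(x),b(y))\qquad(x,y\in N).
\]
So the maps $\lambda_h:b\mapsto\iota\phi_b(h)$, for $h\in[N,N]$, form a subgroup of the dual of $\Sel(M^*)$.

\emph{Step 3: one of them is $\langle\xi,\cdot\rangle$.} It suffices to show that $\langle\xi,b\rangle=0$ whenever $b$ is killed by every $\lambda_h$. For such a $b$ we have $(a(x),b(y))=(a(y),b(x))$ for all $x,y\in N$. Conjugating $x$ by a complex conjugation changes the sign of $a(x)$ and fixes $b(x)$. As $p>2$, it follows that $(a(N),b(N))=0$.

The group $a(N)$ is stable under $G_F$, hence is an $R$--submodule of $M$. The image of $a$ in $M/a(N)$ is inflated from the abelian group $\Gal(L/F)$, in which complex conjugation acts as $-1$. It is therefore a coboundary. This means that $\nabla\to M/a(N)$ factors through $Y_S$, that is, $X\subseteq a(N)$.

Consequently the image of $b$ in $H^1(G_\Sigma,X^*)$ vanishes on $N$. But $H^1(\Gal(L/F),X^*)=0$, since $g-1$ is invertible on $X^*$. So this image is zero. As $\xi$ comes from $H^2_!(X)$, we get $\langle\xi,b\rangle=0$. We now fix $h\in[N,N]$ with $\lambda_h=\langle\xi,\cdot\rangle$.

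\emph{Step 4: the character $t$.} Every $c\in H^1(G_\Sigma,\mu_{p^n})$ vanishes at $h$. So Lemma \ref{aux} applies with all $t_v=0$, and with a field $L'\supseteq L$ through which $a$ and all the $b$ and $\phi_b$ factor. We obtain $\fq$, $\fq'$ and $t$, and we compute with the set $\Sigma\cup\{\fq,\fq'\}$.

Put $m=(g-1)^{-1}a(g)\in M$. We have $a(hg)=a(g)$ and $b(hg)=b(g)$. In particular $a=dm$ on both $D_\fq$ and $D_{\fq'}$. As $t$ vanishes on $D_v$ for $v\in\Sigma$, the class \eqref{bock} lies in $H^2_!(M)$. Indeed, it is the image of $(t\cup a,(y_v))$, where $y_v=0$ for $v\in\Sigma$ and $y_v=-t\cup m$ for $v=\fq,\fq'$.

In \eqref{PT} we may take $\eta=-t\cup\phi_b$. The terms at $\Sigma$ then vanish. The terms at $\fq$ and $\fq'$ are $\inv_v(t\cup c)$, where $c=\phi_b-m\cup b$ restricts to an unramified cocycle on $D_v$. By Lemma \ref{aux} and \eqref{phi},
\[
\langle\delta_t\alpha,b\rangle=\iota\big(c(hg)-c(g)\big)=\iota\big(\phi_b(hg)-\phi_b(g)\big)=\iota\phi_b(h)=\langle\xi,b\rangle
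\]
for all $b\in\Sel(M^*)$. Hence $\delta_t\alpha=\xi$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{B}]
Take $A$ with $\det A=\Theta$. We construct a morphism $\Phi$ as in \S\ref{limits} in two stages.

\emph{Separating the places of $S^\chi\cup T^\chi$.} Put $\Sigma=S\cup T^\chi$. Complex conjugation acts as $-1$ on $\mu_{p^n}$, so restriction of $H^1(G_\Sigma,\mu_{p^n})$ to $G_{E(\mu_{p^n})}$ is injective. Hence every functional on this group has the form $c\mapsto\iota c(h)$, and \eqref{recip} can be solved for any $(t_v)$. For each $v\in S^\chi\cup T^\chi$ and each $n$, we therefore get $t_{v,n}:\cG\to\Z/p^n$, unramified at $\Sigma$, with $t_{v,n}(\sigma_v)=1$ and trivial at the other places of $\Sigma$. Let $\cB_0=\F[[Z_v\mid v\in S^\chi\cup T^\chi]]$, with maximal ideal $\fn_0$, and define
\[
\rho_n:R\to\cB_0/\fn_0^n,\qquad \sigma\mapsto\prod_v(1+Z_v)^{t_{v,n}(\sigma)}\quad(\sigma\in\Pi).
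\]
Let $\rho:R\to\cB_0$ be the limit. It sends $\sigma_v-1$ (for $v\in S^\chi$) and $\sigma_v-Nv$ (for $v\in T^\chi$) to unit multiples of $Z_v$. A prime $\fp$ of $\cB_0$ contains at most ${\rm ht}\,\fp$ of the $Z_v$. So, if $K$ is its residue field,
\begin{equation}\label{dimY}
\dim_K(Y_S\otimes_\rho K)+\dim_K(Y_T\otimes_\rho K)\leq{\rm ht}\,\fp .
\end{equation}

\emph{Deforming the matrix.} Let $B_1,\dots,B_m$ generate $\cM$. Let $t_{i,n}$ be given by Proposition \ref{key} for $B_i$ and $\fb=\ker\rho_n$. Put $\cB=\cB_0[[X_1,\dots,X_m]]$, and let $\Phi:R\to\cB$ be the limit of
\[
\Phi_n:R\to\cB/\fn^n,\qquad \sigma\mapsto\prod_v(1+Z_v)^{t_{v,n}(\sigma)}\prod_i(1+X_i)^{t_{i,n}(\sigma)}\quad(\sigma\in\Pi).
\]
Modulo $(X_1,\dots,X_m)^2$ we have $\Phi_n(r)\equiv\rho_n(r)+\sum_iX_i\,\rho_n(\partial_{t_{i,n}}r)$ for all $r\in R$. Passing to the limit, we find $U_i,V_i\in M_k(\cB_0)$ with
\[
\Phi(A)\equiv\rho(A)+\sum_iX_i\big(\rho(B_i)+U_i\,\rho(A)+\rho(A)\,V_i\big).
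\]
Therefore
\begin{equation}\label{normal}
\Big(1-\sum_iX_iU_i\Big)\Phi(A)\Big(1-\sum_iX_iV_i\Big)\equiv\rho(A)+\sum_iX_i\,\rho(B_i)\pmod{(X_1,\dots,X_m)^2}.
\end{equation}
Over $K$, the $\rho(B_i)$ span the tensor product of the spans of $W$ and $W'$. The codimensions of these spans are the two terms on the left of \eqref{dimY}. So Lemma \ref{deform} applies. It shows that $\Phi(\Theta)\neq0$ and that no prime element of $\cB$ divides $\Phi(\adj A)$.

\emph{Choosing $\Delta$.} Consider the preimages under $\Phi$ of the finitely many height one primes containing $\Phi(\Theta)$, and let $\mathfrak P_1,\dots,\mathfrak P_l$ be the maximal ones among them. For each $i$ choose $u_i,w_i\in R^k$ with $u_i^t(\adj A)w_i\notin\mathfrak P_i$. Choose also $e_i\notin\mathfrak P_i$ lying in all the other $\mathfrak P_{i'}$. Put
\[
u=\sum_ie_iu_i,\qquad w=\sum_ie_iw_i,\qquad \Delta=u^t(\adj A)w.
\]
Then $\Delta$ lies in no $\mathfrak P_i$, so $\Phi(\Delta)$ is prime to $\Phi(\Theta)$. Lemmas \ref{regular} and \ref{cyclic} now give (1), (2) and (3). Note that $\nabla$ has no $p$--torsion because it embeds in $R/\Theta R$.

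For (4), take $k$ minimal, so that $A\in M_k(\fm)$ and $\Theta\in\fm^k$. Here $\cB_0=\F$ and $\rho(A)=0$, and we can take the $k^2$ elementary matrices as the $B_i$. By \eqref{normal}, the leading form of $\Phi(\Theta)$ is the generic determinant, which is irreducible of degree $k$. Since $\Phi$ is local, $\Theta$ is irreducible and $\Theta\notin\fm^{k+1}$.
\end{proof}

\begin{remark}\label{sharp}
(a) Suppose that $p>2$, that $\Pi$ is the product of $\Z_p$ and a finite group, and that $|S^\chi|\geq2$. The localization of $R$ at its augmentation ideal is a discrete valuation ring. Over it, the quotient $Y_S$ of $\nabla$ needs $|S^\chi|$ generators. So, if $\cH\supseteq F_\infty$, then $\Ann_R(\nabla)\neq\Fitt_R(\nabla)$. This applies to $H_\infty$.

(b) Let $F=\Q$ and let $\chi$ be an odd power of $\omega$. A prime $v\neq p$ with non--trivial inertia in $\Pi$ is $1$ modulo $p$, so it lies in $S\cup T^\chi$. Hence every $\cH\supseteq\Q(\mu_{p^\infty})$ with $T^\chi$ finite has $\Pi$ as in (a). If $S$ contains two primes which are $1$ modulo $p$, then Theorem \ref{B}(3) fails in all these towers.

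(c) If $p=2$ and $S_2\subseteq S$, the archimedean divisors give a surjection $\nabla\to(R/2R)^{[F:\Q]}$. So $2$ divides $\Theta$, and Theorem \ref{B}(1) fails.
\end{remark}

\section{Applications to cyclotomic towers}

We now work in the situation \eqref{example}, with $T\cup P$ in place of $T$.

\begin{proof}[Proof of Corollary \ref{C}]
By Theorem \ref{A}, $\Theta$ annihilates $\nabla$ and all its quotients. Its image in $R_0$ is a unit multiple of $\Theta_S^T(H_\infty/F)^\chi$. This gives one implication. Conversely, suppose that $x\in R_0$ has the lifting property. The lifts of $x$ to $R$ which annihilate $\nabla_S^{T\cup P}(KH_\infty)^\chi$ form a non--empty closed set, which decreases as $K$ grows. By compactness, some lift annihilates $\nabla$. It lies in $\Theta R$, by Theorem \ref{B}(3).
\end{proof}

From now on assume that $S^\chi=T^\chi=\emptyset$, so that $\cM=M_k(R)$. We first remove the ambiguity in Proposition \ref{key}.

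\begin{lemma}\label{baire}
There is a square presentation matrix $A$ of $\nabla$ with the following property. For every $n$, every open ideal $\fb\ni p^n$ and every $B\in M_k(R)$, there is $t:\Gal(F_P/F)\to\Z/p^n$ with $\partial_tA\equiv B\pmod\fb$.
\end{lemma}

\begin{proof}
Start from any square presentation matrix $A$. For each of the countably many triples $(n,\fb,B\bmod\fb)$, the pairs $(U,V)\in GL_k(R)^2$ for which $UAV$ satisfies the condition form an open set. By Baire's theorem it suffices to show that this set is dense.

Let $A'=UAV$, and let $\fb'\subseteq\fb$ be open. Proposition \ref{key} gives $t$, $U_1$ and $V_1$ with $\partial_tA'+U_1A'+A'V_1\equiv B\pmod\fb$. We may assume that $t(\tau)=1$ for an inertia element $\tau$ at a prime where $R/\fb'$ is unramified. Then $z=\tau-1$ lies in $\fb'$, and $\partial_tz\equiv1\pmod\fb$. So $(1+zU_1)A'(1+zV_1)$ satisfies the condition.
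\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Take $A$ as in Lemma \ref{baire}. We first note the following.

\smallskip
$(*)$ \emph{For each finite abelian $p$--group $C$, the proportion of $\psi\in\cX_Q(C)$ which map $\Gal(\cH/H_\infty)$ onto $C$ tends to $1$.}
\smallskip

Indeed, let $p^nC=0$. For every $m$, Proposition \ref{key} provides $t_1,\dots,t_m:\Gal(F_P/F)\to\Z/p^n$ with disjoint ramification, and inertia elements $\tau_1,\dots,\tau_m\in\Gal(\cH/H_\infty)$ with $t_i(\tau_l)=\delta_{il}$. For large $Q$ the values $\psi(\tau_l)$ are then independent and uniformly distributed. They generate $C$ with probability tending to $1$ as $m\to\infty$.

Let $e:M_k(R_0[C])\to\Q/\Z$ be a continuous character which is non--trivial on $M_k(I_C)$. By Weyl's criterion, we must show that the mean $\beta_Q$ of $\exp(2\pi i\,e(\psi(A)))$ over $\cX_Q(C)$ tends to $0$. Choose $n$ with $p^ne=0$ and $p^nC=0$. Let $s\geq1$ be the largest integer such that $e$ is non--trivial on $M_k(I_C^s)$. For homomorphisms $\psi_1,\dots,\psi_r$, define a continuous $\cO$--linear map
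\[
L_{\psi_1,\dots,\psi_r}:R\to R_0[C],\qquad\sigma\mapsto\sigma|_{H_\infty}\cdot\prod_{i=1}^r(\psi_i(\sigma)-1)\quad(\sigma\in\Pi).
\]
By the choice of $s$, the $s$--fold difference of $\psi\mapsto e(\psi(A))$ in the directions $\psi_1,\dots,\psi_s$ is
\[
\Omega(\psi_1,\dots,\psi_s)=e(L_{\psi_1,\dots,\psi_s}A),
\]
and $\Omega$ is a homomorphism in each variable. Applying the Cauchy--Schwarz inequality $s$ times, we bound $|\beta_Q|^{2^s}$ by the mean of $\exp(2\pi i\,\Omega)$ over $\cX_Q(C)^s$.

For any one of the variables, this mean is the probability that $\Omega$ vanishes identically in that variable. So it can only increase when that variable is restricted to a subgroup (compare \cite{Lo}). Hence, for $Q_0\subseteq Q$,
\begin{equation}\label{bias}
|\beta_Q|^{2^s}\leq{\rm Prob}\big\{(\psi_1,\dots,\psi_{s-1})\in\cX_{Q_0}(C)^{s-1}\ \big|\ \Omega(\psi_1,\dots,\psi_{s-1},\cdot)=0\text{ on }\cX_Q(C)\big\}.
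\end{equation}

Choose $c_1,\dots,c_s\in C$ and $B_0\in M_k(R_0)$ with $e(B_0\prod_i(c_i-1))\neq0$. Suppose that $(\psi_1,\dots,\psi_{s-1})$ maps $\Gal(\cH/H_\infty)$ onto $C^{s-1}$. Then $B_0\prod_{i<s}(c_i-1)=L_{\psi_1,\dots,\psi_{s-1}}B$ for some $B\in M_k(R)$. For $t:\Gal(F_P/F)\to\Z/p^n$ we have $c_s^{t(\sigma)}-1\equiv t(\sigma)(c_s-1)$ modulo $I_C^2$, and so
\[
\Omega(\psi_1,\dots,\psi_{s-1},c_s^{\,t})=e\big((c_s-1)\,L_{\psi_1,\dots,\psi_{s-1}}(\partial_tA)\big).
\]
By Lemma \ref{baire}, this is non--zero for some $t$. So, for $Q_0$ fixed and $Q$ large, only the non--surjective tuples contribute to \eqref{bias}. By $(*)$ for the group $C^{s-1}$, their proportion tends to $0$ as $Q_0$ grows.
\end{proof}

If $\psi$ is surjective in the sense of $(*)$, then $\coker\psi(A)\cong\nabla_S^{T\cup Q}(H_\infty F_\psi)^\chi$, by \eqref{descent}.

Suppose finally that $p\nmid[H:F]$, so that $R_0\cong\cO[[X]]$. Let $\zeta\neq1$ be a root of unity of $p$--power order, and put $\Lambda=\cO[\zeta][[X]]$. For $\psi\in\cX_Q(\langle\zeta\rangle)$, let $\Theta_\psi\in\Lambda$ and $\nabla_\psi$ be the specializations of $\Theta$ and $\nabla$ along $R\to R_0[\langle\zeta\rangle]\to\Lambda$. Up to a unit, $\Theta_\psi$ is the power series of the $p$--adic $L$--function attached to the odd character $\chi\psi$.

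\begin{corollary}\label{simple}
As $Q$ increases to $P$, the proportion of $\psi\in\cX_Q(\langle\zeta\rangle)$ for which $\Theta_\psi$ has only simple zeros in the open unit disc tends to $1$. For these $\psi$ we have $\nabla_\psi[1/p]\cong\Lambda[1/p]/(\Theta_\psi)$.
\end{corollary}

\begin{proof}
Put $\pi=\zeta-1$. By Theorem \ref{D}, it suffices to find an open set of full measure in $A_0+\pi M_k(\Lambda)$ on which the determinant has simple zeros.

Write $\det(A_0+\pi Y)=\pi^\mu D(Y)$, where $D$ is a polynomial over $\Lambda$ not divisible by $\pi$. A non--zero polynomial over $\F[[X]]$ vanishes on a set of measure zero. So the open set where $D(Y)\not\equiv0\pmod\pi$ has full measure. On it the Weierstrass polynomial of $D(Y)$ has locally constant degree and varies continuously. Hence having simple zeros is an open condition there.

For $N\in M_k(\Lambda)$ put $f(X,z)=\det(N+z)$. The constant term of the resultant of $f$ and $\partial f/\partial X$ with respect to $z$ is a polynomial in the coefficients of $N$ modulo $X^2$. It does not vanish at $N={\rm diag}(1+X,\dots,k+X)$, so it is non--zero for almost all $N$. For such an $N$ the resultant has finitely many zeros in the open disc. Hence $\det(N+z)$ has simple zeros for all but finitely many $z\in\pi\cO[\zeta]$. By Fubini's theorem, the determinant has simple zeros almost everywhere. The last claim follows because $\Lambda[1/p]$ is a principal ideal domain.
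\end{proof}

\appendix
\section{Determinant Computations at Finite Level}

We keep the notation of \S\ref{defs} and deduce Proposition \ref{finite} from the following result \cite[Theorem 1]{DKS}. The unit which appears there has been absorbed in the choice of bases.

\begin{theorem}[Dasgupta--Kakde--Silliman]\label{DKSthm}
Let $T_0$ be a finite set of primes unramified in $K/F$, containing two primes of different residue characteristics, and let $S'$ be an auxiliary set. For a CM field $F\subset K_1\subseteq K$, put $S(K_1)=S_\infty\cup S_{ram}(K_1/F)$. Let $f_{K_1}$ be the reduction modulo $1+j$ of the map $\mathsf V_{S'}^{T_0}\to\mathsf B_{S'}$ attached to $(K_1,S(K_1),T_0)$. Then the source and target of $f_K$ have bases such that, in the bases induced by taking coinvariants, $\det f_{K_1}=\Theta_{S(K_1)}^{T_0}(K_1/F)$ for every $K_1$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{finite}]
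Choose $T_0$ disjoint from $S\cup T\cup S_p$, and let $S''$ be auxiliary for $(S,T\cup T_0)$. By \eqref{changeT}, and since the factors $1-\sigma_v^{-1}Nv$ are not zero--divisors, it suffices to show that the Fitting ideal of $\nabla_S^{T\cup T_0}(K)$ is generated by $\Theta_S^{T\cup T_0}(K/F)$. We do this over a local factor $R$ of $\Z_p[G]/(1+j)$.

Put $S'=S''\cup T$, and fix $\infty\in S_\infty$. Projection identifies $\mathsf B_{S'}$ with $\Z[G]^{S'\setminus\{\infty\}}$, and likewise for $S''$. Let $\psi$ be a character of $G$ which factors through $R$. Write $\psi^{-1}(v)=\psi(\sigma_v)^{-1}$ if $v$ is finite and unramified for $\psi$, and $\psi^{-1}(v)=0$ otherwise. Define a $\psi$--linear form $y_v$ on $\Ind V_w$ as follows. In the first case it is given by the unramified cocycle $\sigma_v\mapsto\psi(\sigma_v)$, and in the second by the cocycle $\sigma\mapsto\psi(\sigma)-1$.

Apply Theorem \ref{DKSthm} to the field cut out by $\psi$. It gives a basis of $\mathsf V_{S'}^{T_0}\otimes R$, independent of $\psi$, on which $(y_v)_{v\in S'\setminus\{\infty\}}$ has determinant $L_{S_\infty,T_0}(\psi^{-1},0)$.

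For $v\in T$ put $\overline V_v=\Ind(V_w/U^1_w)\otimes R$. The snake lemma gives an exact sequence
\[
0\to\mathsf V_{S''}^{T\cup T_0}\to\mathsf V_{S'}^{T_0}\to\bigoplus_{v\in T}\Ind(V_w/U_w^1)\to0 .
\]
Hence
\begin{equation}\label{pres}
\nabla_S^{T\cup T_0}(K)\otimes R=\coker\Big(\mathsf V_{S'}^{T_0}\otimes R\to R^{S''\setminus\{\infty\}}\oplus\bigoplus_{v\in T}\overline V_v\Big).
\end{equation}
After applying $\psi$, the component of this map is $(1-\psi^{-1}(v))y_v$ at $v\in S$, and $y_v$ at $v\in S''\setminus S$.

Let $v\in T$ and $q=Nv$. The wild inertia group at $v$ has order prime to $p$ and acts trivially on $K_w^\times/U^1_w$. If it acts non--trivially on $R$, the cocycle $\sigma\mapsto\sigma-1$ therefore gives an isomorphism $\overline V_v\cong R$. It induces $y_v$, and $\psi^{-1}(v)=0$.

Otherwise $\overline V_v$ represents the cocycles on the tame group $\langle\sigma,\tau\mid\sigma\tau=\tau^q\sigma\rangle$, where $\sigma=\sigma_v$. So it has generators $d\sigma,d\tau$ and the single relation
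\[
(1-\tau)\,d\sigma+(\sigma-\nu)\,d\tau=0,\qquad\nu=1+\tau+\dots+\tau^{q-1}.
\]
If $\psi(\tau)=1$, then $\psi(\nu)=q$. If $\psi(\tau)\neq1$, then $\psi(\nu)=1$, because $\psi(\tau)^{q-1}=1$. In both cases,
\[
\psi\det\begin{pmatrix}z_0&1-\tau\\ z_1&\sigma-\nu\end{pmatrix}=(1-\psi^{-1}(v)\,q)\cdot y_v(z_0\,d\sigma+z_1\,d\tau).
\]

Thus \eqref{pres} yields a square presentation. Up to a sign independent of $\psi$, the value of its determinant at $\psi$ is
\[
L_{S_\infty,T_0}(\psi^{-1},0)\prod_{v\in S}(1-\psi^{-1}(v))\prod_{v\in T}(1-\psi^{-1}(v)Nv)=L_{S,T\cup T_0}(\psi^{-1},0).
\]
The characters $\psi$ separate the elements of $R$, so the proof is complete.
\end{proof}

\end{document}
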